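# Newtonian repulsion with superlinear mobility: sharp convergence to the vortex and non-uniqueness without radial symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $u_t=\operatorname{div}(u^\alpha\nabla(-\Delta)^{-1}u)$ in $\mathbb R^d$, $d\ge2$, for general nonnegative data in $L^1\cap L^\infty$. Entropy solutions exist, and each of them converges in $L^1$ to the self-similar vortex. For compactly supported data the rate, up to a translation, is $t^{-2/((d+2)\alpha)}$, and this is optimal. Uniqueness, however, fails: for every $\alpha>1$ and $p<d$ there is a bounded datum in $W^{1,p}$, smooth except at one point, with two entropy solutions.

## 1. Introduction

Let $d\ge2$, $\alpha\ge1$ and $f(u)=u^\alpha$. Let $\mathsf N$ be the fundamental solution of $-\Delta$ and $\mathbb S$ the unit sphere. We consider
$$\partial_tu+\operatorname{div}(f(u)b)=0,\qquad b=E[u],\qquad E[g]=-\nabla\mathsf N*g=\frac1{|\mathbb S|}\int\frac{x-y}{|x-y|^d}\,g(y)\,dy.\tag{1.1}$$

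An *entropy solution* with datum $u_0$ is a function $0\le u\in L^\infty((0,\infty);L^1\cap L^\infty)$ such that
$$\partial_t\eta(u)+\operatorname{div}(q(u)b)\le\big(q(u)-\eta'(u)f(u)\big)u\tag{1.2}$$
for all convex $\eta\in C^1$, where $q'=\eta'f'$. The inequality is tested against nonnegative functions in $C_c^1([0,\infty)\times\mathbb R^d)$, with initial value $\eta(u_0)$. Taking $\eta(u)=\pm u$ gives (1.1).

The *vortex* of mass $M$ is
$$U_M(t,x)=(\alpha t)^{-1/\alpha}\mathbf 1_{\{|x|\le r(t)\}},\qquad |B_{r(t)}|=M(\alpha t)^{1/\alpha}.$$

### Previous results

* For $\alpha>1$, Carrillo, Gómez-Castro and Vázquez [1] proved well-posedness of the equation for the mass function of *radial* solutions. For compactly supported radial data they proved that the mass function and the support approach those of $U_M$. Their open problems include uniqueness in the variable $u$, a non-radial theory, and convergence of $u$ itself to the vortex.
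* Chodron de Courcel and Elbar [2] treated non-radial data on the torus. They proved existence of entropy solutions, convergence to the mean, and weak–strong uniqueness when one solution has $\nabla u^{\alpha-1}\in L^1_tL^{d,1}_x$. They state that uniqueness of entropy solutions is open in general. Chodron de Courcel [3] proved uniqueness results for bounded forces, which apply in dimension one.
* For $\alpha=1$, bounded solutions are unique [4, 5]. Bertozzi, Laurent and Léger [4] proved $L^1$ convergence to the vortex for compactly supported data, at the rate $t^{-2^{1-d}}$, which is sharp for $d=2$.

### New results

**Theorem 1.** *Let $d\ge2$, $\alpha\ge1$, $\gamma=2/(d+2)$, and let $0\le u_0\in L^1\cap L^\infty$ have mass $M>0$. Then an entropy solution exists. Moreover:*

*(a) Every entropy solution satisfies $\|u(t)-U_M(t)\|_{L^1}\to0$ as $t\to\infty$.*

*(b) If $u_0$ has compact support, then for every entropy solution there are $x_\infty\in\mathbb R^d$ and $C$ such that, for $t\ge1$,*
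$$\operatorname{supp}u(t)\subset B\big(x_\infty,\,r(t)(1+Ct^{-\gamma/\alpha})\big),\qquad\|u(t)-U_M(t,\cdot-x_\infty)\|_{L^1}\le Ct^{-\gamma/\alpha}.$$

*(c) There are compactly supported entropy solutions with $\inf_z\|u(t)-U_M(t,\cdot-z)\|_{L^1}\ge ct^{-\gamma/\alpha}$ for large $t$.*

**Theorem 2.** *Let $d\ge2$, $\alpha>1$ and $1\le p<d$. There is a compactly supported datum*
$$u_0\in W^{1,p}(\mathbb R^d)\cap C^\infty(\mathbb R^d\setminus\{0\}),\qquad 0\le u_0\le2,$$
*for which (1.1) has two distinct entropy solutions.*

Theorem 1 removes radial symmetry from the asymptotic theorem of [1] and answers its question on convergence of the density. For $d\ge3$ it improves the rate of [4] even when $\alpha=1$.

Theorem 2 gives a negative answer, in the whole space, to the uniqueness question for entropy solutions, even for $BV$ data. We do not treat the torus, and we do not decide whether vanishing viscosity selects one solution.

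## 2. Entropy solutions

For $g\in L^1\cap L^\infty$, the field $E[g]$ is log-Lipschitz, $\nabla E[g]\in L^2$, $\operatorname{div}E[g]=g$, and
$$\|E[g]\|_\infty\le C\|g\|_1^{1/d}\|g\|_\infty^{1-1/d}.\tag{2.1}$$
A solution conserves mass and has a representative that is weakly continuous in time. We always use this representative, so $b$ is continuous.

Put $F(a,\kappa)=|f(a)-f(\kappa)|$ and $J(a,\kappa)=-\operatorname{sgn}(a-\kappa)\,af(\kappa)$. These are the flux and the right side of (1.2) for $\eta=|\cdot-\kappa|$. The next lemma combines Kruzhkov's doubling of variables [6], in DiPerna's measure-valued form [7], with the DiPerna–Lions commutator argument [8].

**Lemma 3.** *On an open subset of space-time, let $b$ be continuous, with $\nabla_xb\in L^1_{\rm loc}$ and $\operatorname{div}b\ge0$. Let $\nu^1,\nu^2$ be Young measures on $[0,A]$, and let $m_1,m_2\ge0$ be Radon measures. Suppose that for $i=1,2$ and all $\kappa\in[0,A]$,*
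$$\partial_t\langle\nu^i,|\cdot-\kappa|\rangle+\operatorname{div}\big(b\langle\nu^i,F(\cdot,\kappa)\rangle\big)\le\langle\nu^i,J(\cdot,\kappa)\rangle+m_i.$$
*Then, with brackets denoting integration against $\nu^1(da)\nu^2(da')$,*
$$\partial_t\langle|a-a'|\rangle+\operatorname{div}\big(b\langle F(a,a')\rangle\big)\le C_A\langle|a-a'|\rangle+m_1+m_2 .$$

*Proof.* Write the two inequalities at $(t,x)$ and $(t',y)$, and integrate each in $\kappa$ against the other Young measure. Test with $\varphi(t,x)\varrho_\epsilon(x-y)\tilde\varrho_{\epsilon'}(t-t')$, where $\varphi\ge0$ and $\varrho,\tilde\varrho$ are mollifiers, and add. The sources satisfy $J(a,a')+J(a',a)\le C_A|a-a'|$.

Let $\epsilon'\to0$ and then $\epsilon\to0$. By continuity of translations in $L^1$, we obtain the asserted inequality with one additional term on the right, namely the limit of
$$\iiint\varphi\,\langle\nu^1_{t,x}\otimes\nu^2_{t,y},F\rangle\,\big(b(t,x)-b(t,y)\big)\cdot\nabla\varrho_\epsilon(x-y).$$
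Put $y=x-\epsilon z$. The difference quotients of $b$ converge in $L^1_{\rm loc}$, and $\int z_j\partial_i\varrho=-\delta_{ij}$. So the limit is $-\iint\varphi\langle F\rangle\operatorname{div}b\le0$. ∎

**Lemma 4.** *Let $u_n$ be entropy solutions, or nonnegative classical solutions of (1.1) with $\epsilon_n\Delta u_n$ on the right, where $\epsilon_n\downarrow0$. Suppose that $u_n$ is bounded in $L^\infty_t(L^1\cap L^\infty)$ and $u_n(0)\to u_0$ in $L^1$. Then a subsequence converges in $L^1_{\rm loc}$ to an entropy solution with datum $u_0$.*

*Proof.* A subsequence generates a Young measure $\nu$ with barycentre $u$. The equation gives weak equicontinuity in time. Hence $u_n(t)\rightharpoonup u(t)$ and $E[u_n]\to b=E[u]$ locally uniformly. Thus (1.2) holds with every function of $u$ replaced by its $\nu$-average. Approximating $|\cdot-\kappa|$ by $((\cdot-\kappa)^2+\epsilon^2)^{1/2}$ gives the hypothesis of Lemma 3, with $\nu^1=\nu^2=\nu$ and $m_i=0$.

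Let $\varphi=\exp(-\sqrt{1+|x|^2})$. The entropy $a^2$ and weak continuity give
$$\operatorname*{ess\,lim}_{t\downarrow0}\int\varphi\,\langle\nu_{t,x},(a-u_0(x))^2\rangle\,dx=0.$$
In particular, entropy solutions attain their data strongly. Since $b$ is bounded, Lemma 3 and Gronwall's inequality give $\int\varphi\langle|a-a'|\rangle\,dx=0$ for a.e. $t$. So $\nu$ is a Dirac mass, and the convergence is strong. ∎

**Existence.** Mollify $u_0$ with a radial kernel. By (2.1), Duhamel's formula for the viscous problem is a contraction in $C([0,T];L^1\cap C_0)$ for small $T$. The solution is classical by parabolic regularity, and it conserves mass. The maximum principle for
$$u_t+f'(u)b\cdot\nabla u+uf(u)=\epsilon\Delta u$$
gives $0\le u\le\|u_0\|_\infty$, so the solution is global. Lemma 4 yields an entropy solution with the same bound. *This solution inherits every orthogonal symmetry of $u_0$*, because the viscous solutions are unique.

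**Lemma 5.** *Every entropy solution satisfies $u(t)\le(\alpha t)^{-1/\alpha}$.*

*Proof.* For $m\ge2$, the entropy $u^m$ gives
$$\frac d{dt}\int u^m\le-\frac{m(m-1)}{m+\alpha-1}\int u^{m+\alpha}.$$
Let $Z^{m-1}=M^{-1}\int u^m$. Jensen's inequality for the measure $u\,dx/M$ gives $Z'\le-\frac m{m+\alpha-1}Z^{1+\alpha}$. Integrate and let $m\to\infty$. ∎

## 3. Convergence to the vortex

Set $\tau=\alpha^{-1}\log(\alpha t)$ and $w(\tau,y)=(\alpha t)^{1/\alpha}u(t,r(t)y)$. Then
$$w_\tau+\operatorname{div}\big(w\,(w^{\alpha-1}E[w]-y/d)\big)=0,\qquad0\le w\le1,\qquad\int w=|B_1|.\tag{3.1}$$
For every unit ball $B$ we therefore have
$$\|w-\mathbf 1_B\|_1=2\int_{B^c}w.\tag{3.2}$$

For a positive $C^1$ function $R(\tau,\theta)$, $\theta\in\mathbb S$, let $\Omega(\tau)=\{s\theta:0\le s\le R(\tau,\theta)\}$. At the boundary point $y=R\theta$ we use the outer normal $n=\theta-\nabla_\theta R/R$. It satisfies $|n|\ge1$ and $y\cdot n=R$.

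**Lemma 6.** *Let $\delta\ge0$ and $m(\tau)=\int_{\Omega(\tau)^c}w$, with $m(\tau_0)\le\delta$. Suppose that whenever $m(\tau)\le\delta$,*
$$\partial_\tau R>(E[w]\cdot n)_+-R/d\quad\text{on }\partial\Omega(\tau).$$
*Then $m(\tau)\le\delta$ for $\tau\ge\tau_0$.*

*Proof.* Let $\Phi=|y|-R(\tau,y/|y|)$. If $m(\tau)\le\delta$, then by continuity
$$\Phi_\tau+(E[w]\cdot\nabla\Phi)_+-y\cdot\nabla\Phi/d<0$$
in a space-time neighbourhood of $\{\tau\}\times\partial\Omega(\tau)$. Test (3.1) with nondecreasing functions of $\Phi$ that approximate $\mathbf 1_{\{\Phi>0\}}$. Since $0\le w^{\alpha-1}\le1$, this shows that $m$ is nonincreasing near $\tau$. As $m$ is continuous, the lemma follows. ∎

### 3.1. Balls: part (a), and part (b) for $d=2$

This step adapts the enclosing-ball argument of [4]. Let $R\ge1$ and suppose $\int_{B_R^c}w\le\delta$. The function $(1-w)\mathbf 1_{B_R}\ge0$ has mass at least $|B_1|(R^d-1)$. For $|z|\le|y|=R$ we have $(y-z)\cdot n\ge|y-z|^2/(2R)$. Since $E[\mathbf 1_{B_R}](y)=y/d$, estimate (2.1) gives
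$$E[w]\cdot n\le\frac Rd-\frac{R^d-1}{d(2R)^{d-1}}+C\delta^{1/d}.$$
The right side is positive. So Lemma 6 applies to the solution of
$$R'=-\frac{R^d-1}{d(2R)^{d-1}}+C\delta^{1/d}+\epsilon,\qquad\epsilon>0,$$
provided $R(0)\ge1$ is so large that $m(0)\le\delta$. This solution converges to a limit that tends to $1$ as $\delta,\epsilon\to0$. With (3.2), this proves (a).

If $u_0$ has compact support, so does $u(t)$, because the velocity $u^{\alpha-1}b$ is bounded. We may then take $\delta=0$ and let $\epsilon\to0$. This gives
$$\operatorname{supp}w(\tau)\subset \overline B_{R(\tau)},\qquad R(\tau)^d-1=Ce^{-2^{1-d}\tau}.\tag{3.3}$$
For $d=2$ this is (b), with $x_\infty=0$.

### 3.2. Deformed balls: part (b) for $d\ge3$

We use a barrier whose shape responds to the position of the missing mass. Fix $\beta$ with $\gamma<\beta<\min(1/2,2/d)$, and note that $1/d<\gamma$.

The mean of $|\theta-z|^{2-d}$ over $\theta\in\mathbb S$ is $\min(1,|z|^{2-d})$. By the theorems of Dini and Weierstrass, there are $\epsilon_1>0$ and a polynomial $\Pi(\theta,z)$ such that, for $\theta\in\mathbb S$ and $|z|\le1+\epsilon_1$,
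$$\Pi(\theta,z)\le\frac{1-\epsilon_1}{2|\mathbb S|}\big(|\theta-z|+\epsilon_1\big)^{2-d},\qquad\int_{\mathbb S}\Pi(\theta,z)\,d\theta\ge\beta.\tag{3.4}$$

Let $\mathcal P$ be the span of the spherical harmonics of degree at most $\max(2,\deg\Pi)$, with the $L^2$ norm $\|\cdot\|$. All norms on $\mathcal P$ are equivalent. Define
$$\mathcal L\zeta(\theta)=\frac1{2|\mathbb S|}\int_{\mathbb S}\frac{\zeta(\theta)-\zeta(\theta')}{|\theta-\theta'|^{d-2}}\,d\theta'.$$
The single layer potential has eigenvalue $1/(2l+d-2)$ in degree $l$. Hence $\mathcal L$ has eigenvalue $l/(2l+d-2)$. This equals $0$, $1/d$ and $\gamma$ for $l=0,1,2$, and it increases with $l$.

Let $R=1+\zeta$ with $\zeta\in\mathcal P$ small, and let $y=R(\theta)\theta$. We claim that
$$\big|E[\mathbf 1_\Omega](y)\cdot n-R/d+\mathcal L\zeta(\theta)\big|\le C_0\|\zeta\|^2.\tag{3.5}$$
The ball $B_{|y|}$ contributes exactly $R/d$. Its symmetric difference with $\Omega$ consists of the points $z=s\theta'$ with $s$ between $R(\theta)$ and $R(\theta')$. With $\varrho=|\theta-\theta'|$, these points satisfy
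$$|s-|y||\le C\|\zeta\|\varrho,\qquad|y-z|=\varrho\,(1+O(\|\zeta\|)),\qquad(y-z)\cdot n=\tfrac12\varrho^2+O(\|\zeta\|\varrho).$$
Integration in $s$ and $\theta'$ gives $-\mathcal L\zeta$, with an error at most $C\|\zeta\|^2\int\varrho^{2-d}d\theta'$. This proves (3.5).

For small $\zeta$ we have $|\zeta|\le\epsilon_1$, and the principal curvatures of $\partial\Omega$ are at least $1-\epsilon_1$. Blaschke's rolling theorem then gives $(y-z)\cdot n\ge\frac{1-\epsilon_1}2|y-z|^2$ for $z\in\Omega$. Suppose that $w$ is supported in $\Omega$, so that $h=\mathbf 1_\Omega-w\ge0$. By (3.4) and (3.5),
$$0\le E[w](y)\cdot n\le\frac Rd-\mathcal L\zeta+C_0\|\zeta\|^2-\int\Pi(\theta,z)h(z)\,dz.\tag{3.6}$$

Fix a small $\epsilon>0$. By (3.3), after a shift of $\tau$ we have $\operatorname{supp}w(0)\subset B_{1+\epsilon}$. Solve the following ordinary differential equation in $\mathcal P$:
$$\zeta'=-\mathcal L\zeta-\int\Pi(\cdot,z)(\mathbf 1_\Omega-w)(z)\,dz+C_0\|\zeta\|^2+\epsilon e^{-\tau},\qquad\zeta(0)=\epsilon.\tag{3.7}$$
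Its right side is continuous in $\tau$ and locally Lipschitz in $\zeta$. By (3.6) and Lemma 6, $w$ stays supported in $\Omega$ as long as $\zeta$ stays small.

Let $\mathcal H=\int h=|\Omega|-|B_1|$, so that $0\le\mathcal H\le C\|\zeta\|$. Let $\tilde\zeta$ be the mean-free part of $\zeta$. From $\mathcal H'=\int_{\mathbb S}(1+\zeta)^{d-1}\zeta'$ and (3.4) we get
$$\mathcal H'\le-\beta\mathcal H+C\|\zeta\|^2+C\epsilon e^{-\tau},\qquad\|\tilde\zeta\|'\le-\tfrac1d\|\tilde\zeta\|+C\mathcal H.\tag{3.8}$$
Since $\mathcal H=\int_{\mathbb S}\zeta+O(\|\zeta\|^2)$, the quantity $Y=\|\tilde\zeta\|+A\mathcal H$ is comparable to $\|\zeta\|$. For a large fixed $A$,
$$Y'\le-Y/d+CY^2+C\epsilon e^{-\tau}.$$
For small $\epsilon$, a continuity argument shows that $\zeta$ is global and $\|\zeta\|\le C\epsilon e^{-\tau/d}$.

Now (3.8) gives $\mathcal H=O(e^{-\beta\tau})$, so (3.7) reads $\zeta'=-\mathcal L\zeta+O(e^{-\beta\tau})$. The mean of $\zeta$ is $O(\mathcal H+\|\zeta\|^2)=O(e^{-\beta\tau})$. Solving in each degree $l\ge1$, and using $\beta>\gamma$, we find $a\in\mathbb R^d$ with
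$$\zeta=e^{-\tau/d}\,a\cdot\theta+O(e^{-\gamma\tau}).$$
As $2/d>\gamma$, this gives $\Omega\subset B(e^{-\tau/d}a,1+Ce^{-\gamma\tau})$. The point $x_\infty=r(t)e^{-\tau/d}a$ does not depend on $t$. With (3.2), part (b) follows.

### 3.3. Ellipsoids: part (c)

Let $\mathcal E$ be the centred ellipsoid with semi-axes $e^{l_i}$, where $\sum l_i=0$. By Dirichlet's classical formula, $E[\mathbf 1_{\mathcal E}]_i=\Lambda_iy_i$ in $\mathcal E$, where
$$\Lambda_i=\frac12\int_0^\infty\frac{ds}{(e^{2l_i}+s)\prod_j(e^{2l_j}+s)^{1/2}}=\frac1d-\gamma l_i+O(|l|^2),\qquad\sum_i\Lambda_i=1.$$
Solve $l_i'=\Lambda_i-1/d$ with $l(0)\ne0$ small. Then $|l(\tau)|\asymp e^{-\gamma\tau}$.

The function $w=\mathbf 1_{\mathcal E(\tau)}$ solves (3.1), because its boundary moves with the divergence-free interior velocity $E[w]-y/d$. Its shock is entropy admissible: $f$ is convex, $E[w]\cdot n\ge0$, and the density jumps downwards in the direction $n$.

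By the Brunn–Minkowski inequality and symmetry, $|\mathcal E\cap B(z,1)|$ is largest at $z=0$. Hence $w$ is at $L^1$ distance at least $c|l|$ from the indicator of every unit ball.

This solution starts at $t=1/\alpha$. Shifting the initial time to $0$ changes $U_M$ by $O(1/t)$ in $L^1$, which is negligible. This proves (c) and completes the proof of Theorem 1. ∎

## 4. Non-uniqueness

From now on $\alpha>1$. We first describe the mechanism.

Fine stripes parallel to $b$ persist. A small transverse field makes them form shocks, which lower the local mean of $f(u)$ and so change $\partial_tb$ elsewhere. We put stripes in a sequence of balls, called *sensors*, that accumulate at the origin. Each sensor is tuned to just miss forming shocks, unless the next smaller sensor has formed them. There are then two consistent evolutions: either all sensors miss, or a cascade of shocks comes out of the origin.

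### 4.1. Symmetry

Let $\mathcal G$ be the group of signed permutation matrices. "Invariant" and "equivariant" refer to $\mathcal G$. As in Elgindi and Jeong [9], discrete symmetry weakens the interaction between different scales.

The invariant harmonic polynomials of degree at most $5$ are spanned by $1$ and $H(x)=\sum x_i^4-\frac3{d+2}|x|^4$. Consider the symmetric kernel $\mathsf N_{\mathcal G}(x,y)=\sum_{O\in\mathcal G}\mathsf N(x-Oy)$. Expansion in spherical harmonics gives, for $|y|\le|x|/2$,
$$\mathsf N_{\mathcal G}(x,y)=|\mathcal G|\,\mathsf N(x)+c_d\frac{H(x)H(y)}{|x|^{d+6}}+O\Big(\frac{|y|^6}{|x|^{d+4}}\Big),\qquad c_d>0.\tag{4.1}$$
The expansion may be differentiated. It follows that if $g\in L^1$ is invariant and $|g|\le2$, then $|E[g](x)|\le C|x|$ and $E[g]$ is log-Lipschitz on $B_2$. Both constants depend only on $d$.

Let $\mathbb P=\nabla\Delta^{-1}\operatorname{div}$, and put
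$$\omega(z)=z\log(3+1/z),\qquad\|X\|_*=\int|X(y)|\,(1+|y|)^{-d-3}dy.$$
If $X\in L^3$ is equivariant and $|X(y)|\le C|y|$, then
$$\|\mathbb PX\|_{L^1(B_2)}\le C\omega(\|X\|_*),\qquad\|\mathbb PX\|_*\le C.\tag{4.2}$$
For the part of $X$ in $B_4$, use the Calderón–Zygmund bound $\|\mathbb P\|_{L^r\to L^r}\le C/(r-1)$ and optimize over $r\in(1,2]$. For the remaining part, the symmetrized kernel is $O(|y|^{-d-3})$ by (4.1). This proves the first bound. Scaling it gives $\|\mathbb PX\|_{L^1(B_R)}\le CR^{d+1}$, which implies the second.

### 4.2. The stripe profile

Choose $\frac12\le a_-<1<a_+\le2$ with $\int_{a_-}^{a_+}(f-1)f''\,da=0$. Put $c_\pm=f'(a_\pm)$ and $\ell=c_+-c_-$. We define an $\ell$-periodic entropy solution $W(D,y)\in[a_-,a_+]$ of
$$W_D+f(W)_y=0,\qquad D>-1.$$

For $-1<D\le0$, let $f'(W)=y/(1+D)$ on $[(1+D)c_-,(1+D)c_+]$. On the rest of the period, an interval of length $-D\ell$, let $f'(W)$ decrease linearly from $c_+$ to $c_-$. This solution is locally Lipschitz for $-1<D<0$.

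For $D>0$, continue it as the entropy solution. It has one shock per period, across which $f'(W)$ jumps by $\ell/(1+D)$.

The variation of $W$ over a period is bounded uniformly in $D$. The mean $\overline W$ is constant. The mean of $f(W(0,\cdot))$ is $1$, so $f(\overline W)<1$. Let
$$\Gamma(D)=1-\frac1\ell\int_0^\ell f(W(D,y))\,dy.$$
Since $f$ is a strictly convex entropy, $\Gamma$ is Lipschitz and nondecreasing, and
$$\Gamma=0\ \text{ on }(-1,0],\qquad\Gamma(D)\ge c\min(D,1)\ \text{ for }D\ge0.\tag{4.3}$$

### 4.3. The data

Choose a unit vector $x_0$ with trivial stabilizer in $\mathcal G$, and a unit vector $\xi\perp x_0$, such that $H(x_0)\,\xi\cdot\nabla H(x_0)>0$. A generic $x_0$ allows this. By (4.1) and $x_0\cdot\nabla H(x_0)=4H(x_0)$, there is $\mu\in(0,1/8)$ such that
$$r^{d+1}\,\xi'\cdot(\nabla_x\nabla_y\mathsf N_{\mathcal G})(x,ry)\,\xi''\asymp r^{d+4}\qquad(0<r\le\mu)\tag{4.4}$$
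for $(x,y,\xi',\xi'')$ in a fixed neighbourhood of $(x_0,x_0,\xi,x_0/d)$. In particular, the left side is positive. Let $S=B(x_0,\rho)$, where $\rho$ is small and is fixed below.

**Parameters.** Put $\vartheta=(2/3)^{1/(d+3)}$. We choose first $L$ large, then $\lambda$ small, and finally an integer $k_0$ large. Put $\sigma=\lambda^{d+4}$ and
$$(h_k,\delta_k)=\begin{cases}(L\sigma,\;L^{-2}\sigma^{d+1}),&k\text{ even},\\(L^{-3}\sigma,\;\sigma^{d+1}),&k\text{ odd}.\end{cases}$$
Then
$$\sigma\delta_{k+1}=Lh_k\delta_k,\qquad h_k\delta_k\ge L^{-3}\sigma^{d+2}.\tag{4.5}$$

Constants $c,C$ never depend on $L$, $\lambda$, $k_0$, the *level* $k\ge k_0$, or the integer $n$ introduced below. Constants $C_\lambda$ may depend on $L$ and $\lambda$. The symbol $o(1)$ denotes a quantity that tends to $0$ as $k_0\to\infty$ with $L,\lambda$ fixed, **uniformly in the levels, in $n$, and in time**.

For scalar functions write $g^k(x)=g(\lambda^kx)$, and for fields write $b^k(x)=\lambda^{-k}b(\lambda^kx)$. This scaling preserves entropy solutions and leaves time unchanged.

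**The averaged datum.** Let $\chi\in C_c^\infty$ be radial, with $0\le\chi\le1$ and $\chi=1$ on $B_1$. Set
$$\bar z_k=(\overline W-1)\mathbf 1_{\mathcal GS}+\big((1+h_k)^{1/\alpha}-1\big)\mathbf 1_{\mu\mathcal GS},\qquad\bar u=\chi+\sum_{k\ge k_0}\bar z_k(\cdot/\lambda^k),\qquad\bar b=E[\bar u].$$
All the balls involved are disjoint. The balls in $\lambda^k\mathcal GS$ are the sensors of level $k$.

Summing over scales with (4.1) gives $|\bar b(x)-x/d|\le C\rho|x|$ on $B_1$. On $S$, the field $\bar b^k$ is the sum of
$$x/d+(\overline W-1)(x-x_0)/d$$
and a field that is harmonic and $O(\rho^d)$ in a fixed ball about $x_0$. Here the ball and the constants do not depend on $\rho$. So $\bar b^k|_S$ extends smoothly to that ball, with uniform bounds.

The method of characteristics, with data $\xi\cdot x$ on $\{x\cdot x_0=1\}$, now gives uniformly smooth functions $\phi_k$ with
$$\bar b^k\cdot\nabla\phi_k=0,\qquad\nabla\phi_k=\xi+O(\rho)\qquad\text{on }S.$$
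For $x,y\in S$ and $r\le\mu$ define
$$K_{k,r}(x,y)=r^d\,\nabla\phi_k(x)\cdot(\nabla_x\nabla_y\mathsf N_{\mathcal G})(x,ry)\,\bar b^k(ry).$$
For invariant $g$ we then have
$$\nabla\phi_k\cdot\mathbb P\big(g\mathbf 1_{r\mathcal GS}\bar b^k\big)(x)=\int_SK_{k,r}(x,y)\,g(ry)\,dy.\tag{4.6}$$

Fix $\rho$ so small that (4.4) gives $K_{k,r}\asymp r^{d+4}$, and also $\int_SK_{k,\mu}\,dy\le1/8$. For $j>k$ put $K^{kj}=K_{k,\lambda^{j-k}}$. Then
$$K^{kj}\ge c\sigma^{j-k},\qquad\|K^{kj}\|_{C^2(S\times S)}\le C\sigma^{j-k}.\tag{4.7}$$

Near $x_0$ define
$$A_k=\frac1{h_k}\nabla\phi_k\cdot\mathbb P\Big(\sum_{j\ge k_0}h_j\mathbf 1_{\mu\lambda^{j-k}\mathcal GS}\,\bar b^k\Big).$$
The term $j=k$ equals $\int_SK_{k,\mu}\,dy$. By (4.1), the other terms and their derivatives sum to $O(L^4\lambda^2)$. Hence the $A_k$ are uniformly smooth and
$$c\le A_k\le1/4\quad\text{on }S.$$
Using characteristics again, choose uniformly smooth $\psi_k$ with $\bar b^k\cdot\nabla\psi_k=A_k$ on $S$.

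**The striped data.** We use three *schedules* $(t_k)_{k\ge k_0}$. The last two depend on an integer $n\ge k_0$.

* Limit: $t_k=\vartheta^k$.
* Off: $t_k=\vartheta^{\min(k,n)}$.
* On: $t_k=\vartheta^k$ for $k\le n$, and $t_k=0$ for $k>n$.

Call level $k$ *active* if $t_k>0$. For an active level put
$$\varepsilon_k=h_kt_k^2,\qquad\Phi_k=\frac{\phi_k}{\varepsilon_k}+\frac{\psi_k}{t_k}.$$
On $S$ we have $\xi\cdot\nabla\Phi_k\asymp1/\varepsilon_k$ and $\bar b^k\cdot\nabla\Phi_k=A_k/t_k$.

For an active level, obtain $z_k$ from $\bar z_k$ in two steps. First replace $\overline W$ on $S$ by $W(-\delta_k-A_k/2,\Phi_k)$, and extend this to $\mathcal GS$ by invariance. Then convolve with a radial mollifier of radius $t_k^3$. For an inactive level let $z_k=\bar z_k$. The datum of the schedule is
$$u_0=\chi+\sum_{k\ge k_0}z_k(\cdot/\lambda^k).$$
It is invariant and compactly supported, and $0\le u_0\le2$.

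The limit datum is smooth away from $0$. On level $k$, which has volume at most $C\lambda^{dk}$, its gradient is at most $C\lambda^{-k}\vartheta^{-3k}$. So it belongs to $W^{1,p}$ once $\lambda^{d-p}<\vartheta^{3p}$. The off and on data agree with it outside $B_{\lambda^n}$, so both converge to it in $L^1$ as $n\to\infty$.

### 4.4. Basic estimates

Let $0\le u\le2$ be an invariant entropy solution for the off or the on datum, as provided by Section 2. Put $G=1-f(u)$. All times below lie in $[0,3t_{k_0}]$, and null sets of times are ignored.

Since $b\in L^3$ is a gradient, $\mathbb Pb=b$. Therefore
$$\partial_tb=-\mathbb P(f(u)b)=-b+\mathbb P(Gb).\tag{4.8}$$

We also need an averaging estimate. Let $\Psi(x,y)$ be bounded, Lipschitz in $x$, and $\ell$-periodic with mean zero in $y$. Let $Q$ be $S$ or a cube in $S$. Take a periodic primitive of $\Psi$ in $y$ and integrate by parts in the direction $\xi$. This gives
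$$\Big|\int_Q\zeta\,\Psi(x,\Phi_k)\,dx\Big|\le C\varepsilon_k\big(\|\zeta\|_{W^{1,1}(Q)}+\|\zeta\|_{L^1(\partial Q)}\big).\tag{4.9}$$

**Lemma 7.**

*(i) $\|b^k(t)-\bar b^k\|_*=o(1)$. If $k$ is active, then $|b^k(0)-\bar b^k|\le Ct_k^{3/2}$ on $S$.*

*(ii) Let $G_{\rm r}=G+\sum_jh_j\mathbf 1_{\mu\lambda^j\mathcal GS}$ outside the sensors, and $G_{\rm r}=0$ on them. Then $\|G_{\rm r}^k(t)\bar b^k\|_*=o(1)$.*

*(iii) For $0\le\zeta\in C^1(\overline S)$ and $0\le t\le t'$,*
$$\int_S\zeta G^k(t')\ge\max\Big(0,\int_S\zeta G^k(t)\Big)-o(1)\|\zeta\|_{C^1}.$$

*Proof.* (i) Let $\mathcal A=\{\mu/2<|y|<2\}$. By (4.9), the trace inequality and the size of the mollifier,
$$\Big|\int(z_j-\bar z_j)\zeta\Big|\le Ct_j^2\|\zeta\|_{W^{1,1}(\mathcal A)}.$$
Cutting off the kernel of $E$ at distance $t_j^2$ gives $|E[z_j-\bar z_j]|\le Ct_j^2\log(1/t_j)$ for active $j$. For $|x|\le\mu/4$, the symmetrized kernel has $C^1(\mathcal A)$ norm $O(|x|^3)$. Hence
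$$|b(0,x)-\bar b(x)|\le C\sum_jt_j^{3/2}\lambda^j\min\big(1,|x|^3\lambda^{-3j}\big).$$
This is $o(1)|x|$. For $x\in\lambda^kS$ with $k$ active, it is at most $Ct_k^{3/2}\lambda^k$, because $t_j\le\vartheta^{j-k}t_k$ for $j\le k$ and $t_j\le t_k$ for $j>k$. Finally, (4.8) and (4.2) give $\|b^k(t)-b^k(0)\|_*\le Ct$.

(ii) Since $|b^k|\le C|x|$, inequality (1.2) gives, for $0\le\zeta\in C_c^1(B_R)$,
$$\int\zeta\,\eta(u^k(t'))\le\int\zeta\,\eta(u^k(t))+C_{R,\eta}\,t_{k_0}\|\zeta\|_{C^1}.\tag{4.10}$$
Fix $R$. On $\{1/R<|x|<R\}$, the function $\bar u^k$ is piecewise constant, with boundedly many spherical interfaces. Outside the sensors it equals $u_0^k$, except on a set of measure $o(1)$.

On each piece outside the sensors, apply (4.10) with $t=0$, with $\eta(a)=(a-\bar u^k)^2$, and with a cutoff of width $\sqrt{t_{k_0}}$. This shows that $G_{\rm r}^k$ is $o(1)$ in $L^1$ of the annulus. The complement of the annulus contributes $O(R^{-2})$ to the norm, and $R$ is arbitrary.

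(iii) Apply (4.10) with $\eta=f$, multiplying $\zeta$ by a cutoff of width $\sqrt{t_{k_0}}$ at $\partial S$. It remains to check that $\int_S\zeta G^k(0)\ge-o(1)\|\zeta\|_{C^1}$. For active $k$ this follows from (4.3) and (4.9), since mollification changes the datum by $O(t_k^3/\varepsilon_k)=o(1)$ in $L^1(S)$. For inactive $k$ we have $G^k(0)=1-f(\overline W)>0$ on $S$. ∎

### 4.5. The dynamics of one sensor

For an active level $k$, $x\in\overline S$ and $0\le s\le3$, define
$$I_{kj}(t,x)=\int_SK^{kj}(x,y)\,G^j(t,y)\,dy,\qquad P_k(s,x)=\frac1{h_k}\int_0^s(s-s')\sum_{j>k}I_{kj}(t_ks',x)\,ds',$$
$$D_k(s,x)=-\delta_k-\tfrac12A_k(x)(1-s)^2+P_k(s,x).$$
Here $P_k$ is the signal from the smaller sensors, computed from the true solution. We will show that $u^k$ is close to $W(D_k,\Phi_k)$. Without a signal, $D_k$ misses the shock threshold $0$ by $\delta_k$.

By (4.7), $\|I_{kj}(t)\|_{C^1}\le C\sigma^{j-k}$. So $D_k$ and $\partial_sD_k$ are $C_\lambda$-Lipschitz. Apply Lemma 7(iii) with $\zeta=K^{kj}(x,\cdot)$, and with $\zeta=(CK^{kj}\pm\partial_{x_i}K^{kj})(x,\cdot)\ge0$. This gives
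$$I_{kj}\ge-o(1)\sigma^{j-k},\qquad P_k,\ \partial_sP_k\ge-o(1),\qquad|\nabla P_k|\le CP_k+o(1).\tag{4.11}$$
In particular $D_k>-3/4$. Define the *ignition time*
$$T_k=t_k\inf\{s\in[0,3]:\max_{\overline S}D_k(s,\cdot)\ge0\},\qquad\inf\emptyset=\infty.$$

Consider the cubes $Q\Subset S$ of a grid of side $\sqrt{t_k}$, with centres $x_Q$. Put
$$v_k(t,x)=W\big(D_k(t/t_k,x_Q),\Phi_k(x)\big)\quad\text{on }Q.$$
Put $v_k=1$ on the rest of $S$, which has measure $o(1)$. Define
$$e_k(t)=\|u^k(t)-v_k(t)\|_{L^1(S)},\qquad g_k(t)=\int_S\Gamma\big(D_k(t/t_k,x)\big)dx.$$
Applying (4.9) on each cube gives
$$\Big|\int_S\zeta\,\big(G^k-\Gamma(D_k)\big)dx\Big|\le\big(C_1e_k+o(1)\big)\|\zeta\|_{C^1}.\tag{4.12}$$

**Proposition 8.** *Let $k$ be active. If $t\le\min(T_k,3t_k)$, or if $t\le(1-\frac12\sqrt{\delta_k})t_k$, then*
$$e_k(t)\le o(1)+\frac C{h_kt_k^2}\int_0^t(t-t')\,\omega(\mathcal M_k(t'))\,dt',\qquad\mathcal M_k=\max_{k_0\le j\le k}(e_j+g_j).$$

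*Proof.* **Step 1: the oscillating flux is almost divergence free.** Let $j\le k$. On a cube $Q$ of level $j$, write
$$1-f(v_j)=\Gamma\big(D_j(t/t_j,x_Q)\big)+Z'(\Phi_j),$$
with $Z$ periodic and Lipschitz. Let $\chi_Q\in C_c^\infty(Q)$ be a cutoff of width $t_j$. The field
$$\operatorname{div}\Big(\chi_Q\,Z(\Phi_j)\,\frac{\bar b^j\otimes\xi-\xi\otimes\bar b^j}{\xi\cdot\nabla\Phi_j}\Big)$$
is divergence free, because the matrix is antisymmetric. It equals $\chi_QZ'(\Phi_j)\bar b^j+O(t_j)$, because $\bar b^j\cdot\nabla\Phi_j=A_j/t_j$ and $\varepsilon_j\le t_j^2$.

Thus, up to a compactly supported divergence-free field, $G^j\mathbf 1_S\bar b^j$ is a bounded field supported in $\overline S$ with $L^1$ norm at most $C(e_j+g_j)+o(1)$. The operator $\mathbb P$ annihilates the divergence-free part. Extend the other part equivariantly and rescale it to level $k$. Its norm $\|\cdot\|_*$ then carries the summable factor $\lambda^{2(k-j)}$.

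**Step 2: the transverse field.** In $\mathbb P(G^kb^k)$, replace $b^k$ by $\bar b^k$, using Lemma 7(i) and (4.2). Then split space into three parts and take the scalar product with $\nabla\phi_k$.

* The complement of the sensors contributes $-h_kA_k+o(1)$ in $L^1(S)$, by Lemma 7(ii).
* The sensors of level $j>k$ contribute $I_{kj}$, by (4.6).
* The sensors of levels $j\le k$ are controlled by Step 1 and (4.2).

Therefore
$$\Big\|\nabla\phi_k\cdot\mathbb P(G^kb^k)+h_kA_k-\sum_{j>k}I_{kj}\Big\|_{L^1(S)}\le C\omega(\mathcal M_k)+o(1).$$

Define
$$V(s,x)=t_k\,b^k(t_ks,x)\cdot\nabla\Phi_k=\frac{b^k\cdot\nabla\phi_k}{h_kt_k}+b^k\cdot\nabla\psi_k .$$
By Lemma 7(i), the last term is $A_k+o(1)$ in $L^1(S)$, and the first term is $o(1)$ at $s=0$. By (4.8),
$$b^k(t)=e^{-t}b^k(0)+\int_0^te^{t'-t}\,\mathbb P(G^kb^k)\,dt'.$$
Combining these facts gives
$$\|V(s)-\partial_sD_k(s)\|_{L^1(S)}\le o(1)+\frac C{h_k}\int_0^s\omega(\mathcal M_k(t_ks'))\,ds'.\tag{4.13}$$

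**Step 3: comparison.** In the first case of the proposition, $D_k<0$ before time $t$. In the second case, $\partial_sD_k>0$ up to time $t$, by (4.11). In both cases $\mathcal U(s,y)=W(D_k(s,x_Q),y)$ is an entropy solution of
$$\mathcal U_s+\partial_sD_k(s,x_Q)\,f(\mathcal U)_y=0.$$

Pull back its Kruzhkov inequalities by the submersion $\Phi_k$. On $Q$, for every $\kappa\in[0,2]$, we obtain
$$\partial_t|v_k-\kappa|+\operatorname{div}\big(b^kF(v_k,\kappa)\big)\le J(v_k,\kappa)+C+\frac C{t_k}\,\big|V-\partial_sD_k(s,x_Q)\big|\,\pi_s .$$
Here $s=t/t_k$, and $\pi_s$ is the measure $|\nabla v_k|/|\nabla\Phi_k|$ on $Q$. Since $W$ has bounded variation per period, $\pi_s$ gives mass at most $C\varepsilon_k^d$ to each subcube of side comparable to $\varepsilon_k$.

On such a subcube $V$ oscillates by at most $Ct_k\log(1/\varepsilon_k)=o(1)$, because $b^k$ is log-Lipschitz. Also $\partial_sD_k$ oscillates by $o(1)$ on $Q$. Hence
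$$\sum_Q\int_Q|V-\partial_sD_k(s,x_Q)|\,d\pi_s\le C\|V(s)-\partial_sD_k(s)\|_{L^1(S)}+o(1).$$

Apply Lemma 3 to $u^k$ and $v_k$ on each cube, with test functions approximating $\mathbf 1_Q$, and sum. The boundary terms total $O(\sqrt{t_k})$, the bounded sources total $O(t_k)$, and $e_k(0)=o(1)$. So
$$e_k(t)\le o(1)+C\int_0^{t/t_k}\|V(s)-\partial_sD_k(s)\|_{L^1(S)}\,ds.$$
Inserting (4.13) completes the proof. ∎

**Corollary 9.** *Let $k$ be active, $T\le3t_k$, and $T\le T_j$ for all $j\le k$. Then $g_j=0$ and $e_j=o(1)$ on $[0,T]$ for all $j\le k$.*

*Proof.* The first assertion is (4.3). Apply Proposition 8 to every $j\le k$ and use $t_j\ge t_k$. This gives
$$\mathcal M_k(t)\le o(1)+\frac{C_\lambda}{t_k}\int_0^t\omega(\mathcal M_k)\,dt'.$$
Since $t/t_k\le3$ and $\int_0^1dz/\omega(z)=\infty$, Osgood's lemma gives $\mathcal M_k=o(1)$, uniformly in $k$. ∎

### 4.6. The off schedule

**Proposition 10.** *For the off schedule, $\int_SG^{k_0}(t)\,dx=o(1)$ for $t\le2t_{k_0}$.*

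*Proof.* Let $T_k^\sharp=3t_k$ for even $k$, and $T_k^\sharp=3t_{k+1}$ for odd $k$. This sequence is nonincreasing. By the choice of $\vartheta$,
$$T_j^\sharp\ge2t_k\qquad\text{for }j\le k+d+2.\tag{4.14}$$
By Corollary 9 and (4.12), it suffices to show that $T_k>T_k^\sharp$ for all $k$.

Suppose not, and let $T^*=\inf\{T_k:T_k\le T_k^\sharp\}$. Then $T_j\ge\min(T^*,T_j^\sharp)$ for every $j$. Corollary 9, (4.12) and (4.7) give
$$|I_{kj}(t)|\le o(1)\sigma^{j-k}\qquad\text{for }t\le\min(T^*,T_j^\sharp).$$
At all other times we use $|I_{kj}|\le C\sigma^{j-k}$. Fix $k$, and let $st_k\le\min(T^*,T_k^\sharp)$.

* If $s\le2$, then (4.14) and (4.5) give
$$P_k\le C\sigma^{d+3}/h_k+o(1)\le CL^3\sigma\delta_k+o(1)\le\delta_k/2.$$
* If $2\le s\le3$ and $k$ is even, then $P_k\le C\sigma/h_k=C/L\le A_k/2$.
* If $2\le s\le3$ and $k$ is odd, then $T_{k+1}^\sharp=T_k^\sharp$. Hence
$$P_k\le C\sigma^2/h_k+o(1)=CL^3\sigma+o(1)\le A_k/2.$$

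In every case $D_k(s,\cdot)\le-\delta_k/2$.

For this schedule $\inf_kt_k>0$, so the functions $t\mapsto D_k(t/t_k,x)$ have a common Lipschitz constant. Therefore every $k$ with $T_k\le T_k^\sharp$ satisfies $T_k\ge T^*+c'$, with $c'>0$ independent of $k$. This contradicts the definition of $T^*$. ∎

### 4.7. The on schedule

**Proposition 11.** *For the on schedule, there is $c_1>0$ such that the estimate*
$$\int_SG^k(t)\,dx\ge c_1\delta_k\qquad\text{for }t_k\le t\le3t_{k_0}\tag{4.15}$$
*holds with $k=k_0$.*

*Proof.* Call an active level $k$ *early* if $T_k\le(1-\sqrt{\delta_k})t_k$. For small $\lambda$ we have $1-\sqrt{\delta_k}\ge(1+\vartheta)/2$.

**Step 1: the smallest early level $k$ satisfies (4.15), with $c_1$ independent of $L$ and $\lambda$.**

For $j<k$ we have $T_j>\vartheta t_j\ge t_k$. By Corollary 9, $e_j+g_j=o(1)$ on $[0,t_k]$ for $j<k$. The same corollary gives $e_k+g_k=o(1)$ on $[0,T_k]$. Put
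$$s_0=T_k/t_k,\qquad\beta=1-s_0\in[\sqrt{\delta_k},1],\qquad\Delta=\min(\beta/2,\sigma),\qquad s_1=s_0+\Delta.$$

By (4.11), $\partial_sD_k\ge c\beta$ on $[0,s_1]$. At $s_0$ we have $D_k\le0$, with equality at some $x_*\in\overline S$. Hence $P_k(s_0,\cdot)\le2\beta^2$, and (4.11) gives $|\nabla D_k(s_0,\cdot)|\le C\beta^2$.

It follows that $D_k(s_1,\cdot)\ge c\beta\Delta$ on $S\cap B(x_*,c\Delta/\beta)$. By (4.3),
$$g^*:=g_k(s_1t_k)\ge c\Delta^{d+1}\beta^{1-d}\ge c\min(\beta^2,\sigma^{d+1})\ge c\delta_k.$$

Let $e^*$ be the essential supremum of $e_k$ on $[T_k,s_1t_k]$. On this interval $g_k\le g^*$, and the second case of Proposition 8 applies. Thus
$$e^*\le o(1)+\frac{C\Delta^2}{h_k}\,\omega(e^*+g^*)\le o(1)+CL^3\sigma\log\Big(3+\frac1{c\delta_k}\Big)(e^*+g^*).$$
For fixed $L$, the coefficient of $e^*+g^*$ tends to $0$ as $\lambda\to0$. So, for $\lambda$ small and then $k_0$ large, $C_1e^*\le g^*/4$.

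By (4.12) and continuity of $g_k$, we get $\int_SG^k\ge g^*/2$ at times just before $s_1t_k$. Lemma 7(iii) now gives (4.15).

**Step 2: if $k_0\le k\le n$ and level $k+1$ satisfies (4.15), then level $k$ is early.**

Apply Lemma 7(iii) with $\zeta=K^{k,k+1}(x,\cdot)-c\sigma\ge0$. This gives $I_{k,k+1}\ge c\sigma\delta_{k+1}-o(1)$ for $t\ge\vartheta t_k$. At $s=1-\sqrt{\delta_k}$, estimates (4.11) and (4.5) then yield
$$P_k\ge c\,\frac{\sigma\delta_{k+1}}{h_k}-o(1)=cL\delta_k-o(1)\ge2\delta_k$$
for large $L$. Hence $D_k\ge-\delta_k-\delta_k/8+2\delta_k>0$, and level $k$ is early.

**Step 3.** The inactive level $n+1$ satisfies (4.15) by Lemma 7(iii), because $G^{n+1}(0)=1-f(\overline W)>0$ on $S$. By Step 2, level $n$ is early.

Let $k$ be the smallest early level. It satisfies (4.15) by Step 1. If $k>k_0$, Step 2 would make level $k-1$ early. Hence $k=k_0$. ∎

### 4.8. Proof of Theorem 2

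Fix $L$, $\lambda$ and $k_0$, in this order, so that all the preceding requirements hold and the $o(1)$ in Proposition 10 is at most $c_1\delta_{k_0}/2$. None of these choices depends on $n$.

Let $n\to\infty$. By Lemma 4, subsequences of the off and on solutions converge in $L^1_{\rm loc}$ to entropy solutions $u^{\rm off}$ and $u^{\rm on}$. Both have the limit datum, whose regularity was checked in Section 4.3.

By Propositions 10 and 11, for a.e. $t\in[\vartheta^{k_0},2\vartheta^{k_0}]$,
$$\int_S\big(1-f(u^{\rm off}(t,\lambda^{k_0}x))\big)dx\;\le\;\tfrac12c_1\delta_{k_0}\;<\;c_1\delta_{k_0}\;\le\;\int_S\big(1-f(u^{\rm on}(t,\lambda^{k_0}x))\big)dx .$$
Therefore $u^{\rm off}\ne u^{\rm on}$. ∎
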